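\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}

\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fqn}{{\mathbb F_{q^n}}}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\C}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Linear MRD codes of prime length and arbitrary rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

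\begin{abstract}
Let $1<k<n$ be integers. A linear MRD code of length $n$ and dimension $k$ is a $k$-dimensional $\Fqn$-space of $q$-polynomials whose nonzero members have at most $q^{k-1}$ roots in $\Fqn$. For $k=2$ these codes correspond to scattered polynomials, and several families are known. For $n>8$ and $2<k<n-2$ the only known examples are the generalized twisted Gabidulin codes. In this paper we prove that there is an absolute constant $k_0$ such that no other example exists if $n$ is prime, $k_0\le k\le n-k_0$, and $q$ is large in terms of $n$. Nothing is assumed about the degrees of the polynomials, and $n$ need not be large compared with $k$. So the classification holds at every rate, including the rates closest to $1/2$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, and let $\mathcal L_{n,q}$ be the space of $q$-polynomials $\sum_{i=0}^{n-1}a_iX^{q^i}$ over $\Fqn$, regarded as $\Fq$-linear maps of $\Fqn$. A $k$-dimensional $\Fqn$-subspace $\C$ of $\mathcal L_{n,q}$ is a \emph{linear maximum rank distance (MRD) code} of length $n$ if all its nonzero elements have rank greater than $n-k$. Its \emph{rate} is $k/n$. Composing on the right with an invertible $q$-polynomial gives an \emph{equivalent} code. A polynomial $f$ is \emph{scattered} precisely when $\la X,f\ra$ is an MRD code of dimension two \cite{Sheekey}. More generally, $\la f_1,\dots,f_k\ra$ is MRD precisely when $\{(f_1(x),\dots,f_k(x))\colon x\in\Fqn\}$ is a maximum $(k-1)$-scattered subspace of $\mathbb F_{q^n}^k$ \cite{CMPZu}.

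Let $\sigma$ be a generator of $\Gal(\Fqn/\Fq)$ and define
\[
\mathcal H_{k,\sigma}(\delta)=\la X+\delta X^{\sigma^k},X^\sigma,X^{\sigma^2},\dots,X^{\sigma^{k-1}}\ra_{\Fqn}.
\]
For $n>8$ the known linear MRD codes are the following:
\begin{itemize}
\item[$(i)$] $\mathcal H_{k,\sigma}(0)$, the \emph{generalized Gabidulin codes} \cite{Delsarte,Gabidulin,LTZ};
\item[$(ii)$] $\mathcal H_{k,\sigma}(\delta)$ with $\N_{q^n/q}(\delta)\ne0,(-1)^{nk}$, the \emph{generalized twisted Gabidulin codes} \cite{LTZ,Sheekey};
\item[$(iii)$] for even $n$, codes of dimension two and their duals, coming from the quadrinomials of Longobardi and Zanella \cite{LZ} and of Smaldore, Zanella and Zullo \cite{SZZ}, and from their extensions \cite{Gia,GGLT}.
\end{itemize}
Further examples exist for $n=6,7,8$; see for instance \cite{CMPZh}.

The question behind these constructions is which linear MRD codes exist. For $k=2$ it has been answered for $n\le5$ \cite{CZ,LP}, and for exceptional scattered polynomials \cite{BGZ}. For larger $k$ the closest results are those of Bartoli and Zhou \cite{BZ} on codes spanned by monomials, and of Bartoli, Zini and Zullo \cite{BZZ} on codes of exceptional type. Both need the $q$-degrees of the polynomials, hence also $k$, to be small compared with $n$. The families $(i)$ and $(ii)$ have also been characterized in terms of intersections of Galois conjugates \cite{GZ,HM}. In this paper we assume only the MRD property.

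\begin{main}
There is an absolute constant $k_0$, and for every prime $n$ a number $q_0(n)$, such that for $q\ge q_0(n)$ and $k_0\le k\le n-k_0$ every linear MRD code of dimension $k$ in $\mathcal L_{n,q}$ is equivalent to some $\mathcal H_{k,\sigma}(\delta)$.
\end{main}

The constants are not computed. Composite lengths, and dimensions or codimensions below $k_0$ (in particular $k=2$), are not treated here.

The conjugates of $\C$ define $n$ hyperplane sections of a Grassmannian, and $\C$ is MRD when their intersection has no $\Fq$-point. If $\C$ is not of type $(i)$ or $(ii)$, we find in this intersection an absolutely irreducible variety defined over $\Fq$. In Section~\ref{s:conj} we bound the dimensions of sums of conjugates by sumsets modulo $n$. In Section~\ref{s:minors} we solve the $n$ equations one at a time, obtaining smaller configurations called minors. In Section~\ref{s:twisted} we show that two subspaces can come close to each other in a well distributed minor only if $\C$ is of type $(ii)$. Section~\ref{s:small} deals with the smallest minors, which consist of four or five lines. In the last section we prove that their transversals sweep out only boundedly many varieties, one of which must then be Frobenius invariant. This gives the Main Theorem (Theorem~\ref{t:main}).

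Some of the tools come from elsewhere. Factoring a determinant without rational zeros is Menichetti's approach to semifields \cite{Menichetti}. The sequential choice of orthogonal vectors, and its independence of the order, follow Lov\'asz, Saks and Schrijver \cite{LSS}. Intersecting a minimal set with a translate is the idea of Hamidoune's isoperimetric method \cite{Hamidoune}.

\section{The conjugates of an MRD code}\label{s:conj}

From now on $n$ is prime, $\C$ is a linear MRD code of dimension $k$, and $l=n-k$. Duality preserves the MRD property and the families $(i)$ and $(ii)$ \cite{Delsarte,LTZ,Sheekey}, so we assume $k<l$. Throughout, $k$ exceeds a large absolute constant and $q$ is large in terms of $n$.

Evaluation on a basis identifies $\mathcal L_{n,q}$ with $\mathbb F_{q^n}^n$, and $f\mapsto f^\sigma$ with the coordinatewise action of $\sigma$. Let $K=\overline{\mathbb F}_q$, let $\KK$ be an algebraically closed field of infinite transcendence degree over $K$, and let $V=\KK^n$. For $i\in\Zn$ let $C_i\subseteq V$ be the span of $\sigma^i(\C)$, and put $C_T=\sum_{i\in T}C_i$. The MRD property says that no $l$-dimensional subspace defined over $\Fq$ meets $C_0$ nontrivially.

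\begin{lem}\label{l:tame}
For every $l$-dimensional subspace $W$ of $V$,
\begin{equation}\label{e:tame}
\trdeg_K K(W)+\sum_i\dim(W\cap C_i)\le kl .
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be the Grassmannian of $l$-subspaces; it has dimension $kl$ and canonical sheaf $\omega=\mathcal O(-n)$. The condition $W\cap C_i\neq0$ is the vanishing of a section $h_i$ of $\mathcal O(1)$, whose order at $W$ is at least $\dim(W\cap C_i)$. The divisor $D$ of $h=\prod h_i$ is defined over $\Fq$ and has no $\Fq$-point. The only nonzero cohomology groups of $\mathcal O_D$ are $H^0=\Fq$ and $H^{kl-1}\cong H^{kl}(X,\omega)$. Fulton's formula \cite{Fulton}
\[
|D(\Fq)|\equiv\sum_j(-1)^j\operatorname{tr}\big(\Fr\mid H^j(D,\mathcal O_D)\big)\pmod{\operatorname{char}\Fq}
\]
shows that the $q$-Frobenius is nonzero on the second group. By Serre duality the Frobenius trace $\omega^{1-q}\to\mathcal O$ maps $h^{q-1}$ to a nonzero constant (cf.\ \cite[Section 1.3]{BK}). Let $\mathfrak m$ be the maximal ideal at the generic point of a subvariety of $X_K$ of codimension $a$. The trace maps $\mathfrak m^{[q]}$ into $\mathfrak m$, and $\mathfrak m^{[q]}\supseteq\mathfrak m^{a(q-1)+1}$. Hence $h$ has order at most $a$ there, which is \eqref{e:tame}.
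\end{proof}

\begin{lem}\label{l:A}
There is a set $A\subset\Zn$ of size $k$ such that $\dim C_T\ge|T-A|$ for all $T$, and $\dim\sum_{i\in T}C_i^\perp\ge|T-A^c|$ for $2\le|T|\le k+1$.
\end{lem}
\begin{proof}
For $r=(r_i)\in(\KK^k)^n$ let $G(r)$ be the determinant of
\[
\bigoplus C_i\to\KK^k\otimes V,\qquad(v_i)\mapsto\sum r_i\otimes v_i.
\]
It has degree $k$ in each $r_i$, and $G(gr)=\det(g)^nG(r)$ for $g\in\GL_k$. Use the $\Fq$-structure whose rational points are $r_i=\sigma^i(a)$, $a\in\mathbb F_{q^n}^k$. At such a point the map is obtained by extension of scalars from $v\mapsto(\Tr_{q^n/q}(a_jv))_j$, $v\in\C$. If the $a_j$ are independent over $\Fq$, an element of the kernel has rank at most $l$, so $G\ne0$. Thus $G$ has $O(q^{kn-2})$ rational zeros, and by the Lang--Weil estimate \cite{LW} Frobenius fixes no component of $G=0$.

An irreducible factor of $G$ is homogeneous of some degree $d_i$ in each $r_i$ and has weight $\det^e$, where $\sum d_i=ke$ and $e\geq1$. The length $m>1$ of its Frobenius orbit satisfies $me\le n$. If $m<n$, then $(d_i)$ is invariant under a nontrivial shift, so $n$ divides $ke$, which is impossible. So $m=n$ and $e=1$, and the factor is $\det(r_i)_{i\in A}$ for some $A$. Up to a constant, $G=\prod_j\det(r_i)_{i\in A+j}$.

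The corank of the map at $r$ is at most the order of $G$ at $r$. First take $r$ generic subject to the $r_i$, $i\notin T$, lying in a hyperplane. The corank is at least $n-\dim C_T$, and the order is $n-|T-A|$. Next take $r$ generic subject to the $r_i$, $i\in T$, being dependent. The corank is at least $\dim\bigcap_{i\in T}C_i$, and the order is $n-|T-A^c|$.
\end{proof}

We call the translates of $A$ \emph{windows}. Define
\[
\ep(T)=\dim C_T-k-|T|,\qquad\ep^*(T)=\dim\sum_{i\in T}C_i^\perp-l-|T|.
\]
These functions are submodular and translation invariant. So on arithmetic progressions of a given difference they are concave functions of the length. By the Cauchy--Davenport theorem, $\ep(T)\ge-1$ for $1\le|T|\le l+1$, and $\ep^*(T)\ge-1$ for $1\le|T|\le k+1$.

We use two inverse theorems for $X,Y\subseteq\Zn$. If $|X|,|Y|\ge2$ and $|X+Y|=|X|+|Y|-1\le n-2$, then $X$ and $Y$ are arithmetic progressions \cite{Vosper}. If $r\geq0$, $|X|,|Y|\ge20(r+3)$ and $|X+Y|\le|X|+|Y|+r\le n-9(r+3)$, then $X$ and $Y$ lie in progressions with a common difference, of lengths at most $|X|+r+1$ and $|Y|+r+1$ \cite[Theorem 1.3]{Gry}.

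Let $\|x\|$ be the distance from $x$ to $0$ in $\Zn$, and let $\Gamma_j=\{x\colon|(A+x)\sm A|\le j\}$. An \emph{almost interval} is an interval of $\Zn$ with at most one element removed. Changing $\sigma$ multiplies all indices by a unit.

\begin{lem}\label{l:add}
For $1\le j\le k/2$ we have $|\Gamma_j|\le8j+1$. Moreover, there are an absolute constant $c\ge60$ and a choice of $\sigma$ such that:
\begin{enumerate}[$(i)$]
\item if $|T|\le n/3$ and $\ep(T)\le2200$, then $T$ lies in an interval with at most $|T|+c$ elements;
\item if $\ep(T)\le0$ and $|T|\le l-30$, or $\ep^*(T)\le0$ and $|T|\le k-30$, then $T$ is an almost interval, or $T-T\subseteq\Gamma_{60}\subseteq[-c,c]$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Gamma_i+\Gamma_j\subseteq\Gamma_{i+j}$, and $|\Gamma_{k/2}|\le2k<n$ since $\sum_x|A\cap(A+x)|=k^2$. Adding $\lfloor k/2j\rfloor$ copies of $\Gamma_j$ and using Cauchy--Davenport gives the first claim.

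Let $r=2200$ and $j=21r+60$. By Lemma~\ref{l:A}, the sets in $(i)$ with $|T|<20(r+3)$ satisfy $T-T\subseteq\Gamma_j$, and those in $(ii)$ with $|T|<60$ satisfy $T-T\subseteq\Gamma_{60}$. For a larger set, \cite{Gry} gives the assertion with a progression of some difference $e$ in place of an interval. It also shows that $A$ differs in at most $r+1$ elements from a progression of difference $e$.

If $A$ has this property for some $e$, scale so that $e=1$. Then $|(A+x)\sm A|$ is within $2r+2$ of $\min(\|x\|,k)$, so $\Gamma_j$ lies in a bounded interval. Any other such $e$ has $\|ie\|\le i+4r+4$ for $i\le4r+5$, so $e=\pm1$.

Otherwise only small sets occur, and we just have to scale $\Gamma_j$ into a bounded interval. Let $x,y\in\Gamma_j$ with $x\ne0$, and $h=16j$. The $(h+1)^2$ sums $ax+by$ with $0\le a,b\le h$ lie in $\Gamma_{2hj}$, so two of them coincide. Hence $y$ is a bounded multiple of $x/h!$.
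\end{proof}

We fix this choice of $\sigma$. The first part of the next lemma is known \cite{HM}.

\begin{lem}\label{l:model}
\begin{enumerate}[$(i)$]
\item If $\dim(C_0+C_x)=k+1$ for some $x$, then $\C$ is equivalent to a generalized Gabidulin code.
\item Suppose that $\ep(T)\ge0$ for $2\le|T|\le l-1$, with equality for an almost interval $T$ with $4\le|T|\le l-4$. Then there are vectors $e_i=\sigma^i(e_0)$ and a subspace $R$ defined over $\Fq$, of dimension $\rho\le1$, such that $C_0\subseteq R+\la e_0,\dots,e_{k-\rho}\ra$ and
\begin{equation}\label{e:model}
C_{[x,y]}=R\oplus\la e_x\ra\oplus\dots\oplus\la e_{y+k-\rho}\ra\qquad\text{for }1\le y-x\le l-2.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
A subspace $D$ of $\mathbb F_{q^n}^n$ with $\dim(D+\sigma D)=\dim D+1$ has the form $R\oplus\la e,\sigma e,\dots,\sigma^je\ra$ with $\sigma R=R$. This follows by induction, applied to $D\cap\sigma^{-1}D$. Taking $D=\C$, and $\sigma^x$ in place of $\sigma$, gives $(i)$: indeed $R=0$ by the MRD property, and $e$ is invertible because its conjugates span $V$.

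In $(ii)$, submodularity shows that $\ep$ vanishes on the interval $T\cup(T+1)$. By concavity it vanishes on all intervals of lengths $2,\dots,l-1$. Take $D=\C+\sigma\C$. Then $\C$ is a hyperplane of $D\cap\sigma^{-1}D$ and meets $R$ trivially, so $\rho\le1$. Comparing dimensions gives \eqref{e:model}.
\end{proof}

\section{Minors and their walls}\label{s:minors}

A \emph{configuration of type $(k',l')$} consists of $k'+l'$ subspaces of dimension $k'$ in a space of dimension $k'+l'$, which satisfy the analogue of \eqref{e:tame} over a given field of definition. In particular the subspaces are distinct. Their annihilators form the \emph{dual} configuration, of type $(l',k')$.

If $l'\ge2$, to \emph{contract} $t$ means to choose a generic point $\la v_t\ra$ of $C_t$, adjoin it to the field of definition, and take the images of the other subspaces modulo $v_t$. This gives a configuration of type $(k',l'-1)$. Indeed, $\la v_t\ra$ has transcendence degree $k'-1$, and at most $\dim(W\cap C_t)-1$ over any $W\ni v_t$, while the other dimensions in \eqref{e:tame} do not change. Dually, to \emph{restrict} at $t$ means to intersect the other subspaces with the kernel of a generic $\lambda_t\in C_t^\perp$. A \emph{minor} is obtained from $(C_i)_{i\in\Zn}$ by a sequence of these operations. We keep the names $C_i$ for its subspaces.

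The \emph{distance} of two indices in a configuration is $d(p,p')=\dim(C_p+C_{p'})-k'$. It is unchanged by duality. Contracting $t$ lowers it by one if $C_t\subseteq C_p+C_{p'}$, and restricting at $t$ lowers it by one if $C_p\cap C_{p'}\subseteq C_t$. Otherwise these operations preserve it.

Two operations of the same kind commute, up to an automorphism of $\KK$ over the field of definition. Contracting $t$ and restricting at $s$ commute when $d(s,t)\ge2$, because then the hypersurface $\lambda_s(v_t)=0$ in $C_s^\perp\times C_t$ is irreducible.

A \emph{quadruple} $(I,J;p,p')$ consists of disjoint subsets $I$, $J$, $\{p,p'\}$ of $\Zn$. Their union is its \emph{support}. Let $d(I,J;p,p')$ be the distance of $p$ and $p'$ after contracting $I$ and restricting at $J$. (Until Proposition~\ref{p:one} is proved, the order of the operations is part of the data.) For $d\in\{1,2\}$, the quadruple is a \emph{$d$-wall} if
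\[
d(I,J;p,p')\le d,\qquad|I|\le l-d-1,\qquad|J|\le k-d-1.
\]
It is \emph{minimal} if no index can be dropped from $I\cup J$, and \emph{pure} if $I$ or $J$ is empty. Translates of walls are walls. To \emph{convert} an index is to move it from $I$ to $J$ or from $J$ to $I$. To \emph{swap} it with $p$ or $p'$ is to interchange their roles. We write $I-t$ for $I\sm\{t\}$.

\begin{lem}\label{l:moves}
Let $(I,J;p,p')$ be a minimal $d$-wall. Suppose that all distances are at least $2$ in the minors with $k',l'\ge3$ obtained by fewer than $|I|+|J|$ operations. Then:
\begin{enumerate}[$(i)$]
\item $\ep(I\cup\{p,p'\})\le d-2+|J|$ and $\ep^*(J\cup\{p,p'\})\le d-2+|I|$;
\item every swap gives a $d$-wall;
\item let $s\in J$, $t\in I$. Either $(s,t)$ is \emph{regular}, meaning that converting $s$, as well as converting $t$, leaves the distance equal to $d$; or $d=2$ and, up to interchanging $p$ and $p'$, both $(I-t,J-s;p,s)$ and $(I-t,J-s;t,p')$ are $2$-walls.
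\end{enumerate}
\end{lem}
\begin{proof}
By the hypothesis the order of the operations is irrelevant. In any minor write $U=C_p+C_{p'}$ and $N=C_p\cap C_{p'}$. Suppose that contracting $t$ lowers the distance after restricting at $s$. Then $C_t\cap\ker\lambda_s\subseteq U$ for generic $\lambda_s$. These hyperplanes span $C_t$ since $d(s,t)\ge2$. So contracting $t$ lowers the distance before the restriction as well.

Applying this to all $s\in J$ gives $C_t\subseteq C_p+C_{p'}+\la v_i\colon i\in I\ra$ in $V$, for every $t\in I$. The dimension of this sum is $k+|I|+d(I,\emptyset;p,p')\le k+|I|+d+|J|$. This proves the first inequality of $(i)$, and the second is dual.

For $(ii)$, undo the contraction of $t\in I$. Then $C_p,C_{p'},C_t$ lie in a space of dimension $k'+d+1$, and contracting any one of them leaves the other two at distance at most $d$. The case $t\in J$ is dual.

For $(iii)$, undo both operations. By the first paragraph and its dual, $C_t\subseteq U$, $N\subseteq C_s$ and $d(p,p')=d+2$. Write a generic $v\in C_t$ as $u+u'$ with $u\in C_p$, $u'\in C_{p'}$. Modulo $v$, the vector $u$ lies in both subspaces, so $u\in C_s+\la v\ra$. The maps $v\mapsto u$ and $v\mapsto v$ from $C_t$ to the quotient by $C_s$ are linear, and the second has rank at least two. Hence $u\equiv\theta v\pmod{C_s}$ for a constant $\theta$.

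If $\theta\ne0,1$, the automorphism $u+u'\mapsto(1-\theta)u-\theta u'$ of $U/N$ maps $(C_t+N)/N$ into $(C_s\cap U)/N$. Comparing dimensions gives $N\subseteq C_t$ and $C_s\subseteq U$, so $(s,t)$ is regular. If $\theta=0$, then $C_s\cap C_p$ contains $N$ and all the vectors $u$, whence $d(p,s)+d(t,p')\le d+2$. Both terms are at least $2$, and the claim follows. The case $\theta=1$ is symmetric.
\end{proof}

\begin{lem}\label{l:cross}
Let $I=I_1\cup I_2$ and $J=J_1\cup J_2$, where $(I,J;p,p')$ is a quadruple with $|I|<l$ and $|J|<k$. If restrictions are performed first, then, omitting $p,p'$ from the notation,
\[
d(I_1\cap I_2,J)\le d(I_1,J_1)+d(I_2,J_2)-d(I,J).
\]
If contractions are performed first, the same bound holds for $d(I,J_1\cap J_2)$.
\end{lem}
\begin{proof}
Fix the generic $\lambda_j$, $v_i$ for $(I,J)$. For $I'\subseteq I$ and $J'\subseteq J$, write the rank of the pairing between $C_p+\la v_i\colon i\in I'\ra$ and $C_{p'}^\perp+\la\lambda_j\colon j\in J'\ra$ as $|I'|+|J'|+\tilde d(I',J')$. If the data are generic for $(I',J')$, as they are for $J'=J$, then $\tilde d=d$. In general they are a specialization of generic data, so $\tilde d\le d$. The rank inequality for submatrices \cite{Schrijver} gives
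\[
\tilde d(I_1\cap I_2,J)+\tilde d(I,J_1\cap J_2)\le\tilde d(I_1,J_1)+\tilde d(I_2,J_2),
\]
and $\tilde d(I,J_1\cap J_2)\ge\tilde d(I,J)$. The second assertion is dual.
\end{proof}

We apply this when the supports of $(I_1,J_1)$ and $(I_2,J_2)$ are a set $T$ and a translate $T'$. Call $(I,J)$ \emph{unbalanced} if $I$ and $J$ contain different numbers of elements of $T\triangle T'$. In that case one of the two quadruples bounded in the lemma has support smaller than $T$.

\begin{prop}\label{p:one}
Suppose that $\C$ is not equivalent to a generalized Gabidulin code. Then for every $1$-wall, $J\cup\{p,p'\}$ is a window or $I\cup\{p,p'\}$ is the complement of a window.
\end{prop}
\begin{proof}
Let $\ep(T)=-1$ and $2\le|T|\le l$. If $T$ were a progression, concavity and Lemma~\ref{l:model}$(i)$ would give a contradiction. So by Lemma~\ref{l:A} and Vosper's theorem, $|T|=l$, $T^c$ is a window, and $A$ is not a progression. Dually, a set with $\ep^*(T)=-1$ and $2\le|T|\le k$ is a window, and again $A$ is not a progression. Call a quadruple a \emph{cap} if $I\cup\{p,p'\}$ is a set of the first kind or $J\cup\{p,p'\}$ is one of the second kind. Note that if caps exist, no two windows are \emph{adjacent}, that is, share $k-1$ elements.

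Suppose that some $1$-wall is not a cap, and take one with smallest support $T$. Lemma~\ref{l:moves} applies. By $(i)$ the wall is not pure, and by $(iii)$ every index can be converted. If $|T|<l$, converting $J$ step by step leads to a pure wall that is not a cap. So $|T|\ge l$.

Every quadruple with support $T$, $|I|\le l-2$ and $|J|\le k-2$ that is not a cap is a $1$-wall. Indeed, swaps and conversions connect these quadruples to one another. Caps can be avoided on the way, since a Johnson graph stays connected when pairwise nonadjacent vertices are removed.

Choose a translate $T'\ne T$ maximizing $u=n-|T\cup T'|$. Since $2\le|T^c|\le k$, we have $1\le u<|T\cap T'|$. Take $p,p'\in T\cap T'$, and split the rest of $T\cup T'$ into an unbalanced pair $(I,J)$ as follows. If $u\ge5$, take $|I|\le l-3$ and $|J|\le k-3$. If $u\le4$, then $|T^c|\le2\sqrt n+1$; take $J\subseteq T\cap T'$ of size $k-2$ such that none of $J\cup\{p,p'\}$, $J\cup T^c$, $J\cup T'^c$ is a window. In both cases the quadruples induced on $T$ and $T'$ are $1$-walls, and $d(I,J)\ge1$. Lemma~\ref{l:cross} gives a smaller $1$-wall that is not a cap, a contradiction.
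\end{proof}

From now on $\C$ is not equivalent to a generalized Gabidulin code. Hence minors with $k',l'\ge2$ do not depend on the order of the operations, Lemma~\ref{l:moves} applies to all minimal $2$-walls, and $\ep(T)\ge0$ for $2\le|T|\le l-1$. We will also use the following observation.
\begin{equation}\label{e:drop}
\text{If $d(I-t,J)=d(I,J)$ for all $t\in I'\subseteq I$, then $d(I\sm I',J)=d(I,J)$.}
\end{equation}
Indeed, after restricting at $J$, each $v_t$ with $t\in I'$ is independent of all the other $v_i$ modulo $C_p+C_{p'}$.

\section{Recognizing the twisted Gabidulin codes}\label{s:twisted}

Fix $0<\eta<10^{-3}$, and let $k$ be large in terms of $\eta$. Let $Z\subset\Zn$ contain one, two or three out of any $100$ consecutive indices. A \emph{block} of a quadruple is an interval $[s-6c,s+6c]$ that avoids $p$ and $p'$, whose centre $s$ is not in $I$, and whose other elements are not in $J$. A quadruple is \emph{admissible} if:
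\begin{itemize}
\item[(A1)] $\|p-p'\|\ge\eta n$, and $J\cup\{p,p'\}$ is disjoint from $Z$;
\item[(A2)] every interval of length $\eta n/10$ contains a block;
\item[(A3)] $|J\cap A'|\le k-32$ and $|I\sm A'|\le l-32$ for every window $A'$.
\end{itemize}
Dropping indices from $I$ or $J$ preserves admissibility.

\begin{lem}\label{l:long}
If there is an admissible $2$-wall with support of size at most $(1-\eta)n$, then there is one with support of size at most $n/3$.
\end{lem}
\begin{proof}
Take an admissible $2$-wall with smallest support $T$. No such wall is pure. For if $J=\emptyset$, then $\ep(T)\le0$, so $T$ misses a window by Lemma~\ref{l:A}, and $|T|\le l-30$ by (A3). Then Lemma~\ref{l:add}$(ii)$ contradicts (A1) and (A2). The case $I=\emptyset$ is similar.

Suppose that $|T|>n/3$. We claim that every admissible quadruple with support $T$ and
\begin{equation}\label{e:room}
|I|\le l-32,\qquad|J|\le k-32
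\end{equation}
is a $2$-wall. Note that \eqref{e:room} implies (A3).

Fix $O(1/\eta)$ blocks of our wall that suffice for (A2). Call an index of $I\cup J$ \emph{free} if it lies neither in these blocks nor in $Z$. More than $n/4$ free indices are at distance at least $\eta n$ from $p$ and $p'$. Each of them can be swapped with $p$ or $p'$. Each can also be converted, since otherwise Lemma~\ref{l:moves}$(iii)$ gives a smaller admissible wall. The result is again an admissible wall, provided (A3) holds.

Since $|T|\le(1-\eta)n$, at most one inequality in \eqref{e:room} fails, and then the other has a large margin. We restore it by converting indices from the set that is too large. If necessary, we first move $p$ and $p'$ away from them by swaps with the other set. Once \eqref{e:room} holds, any free index can be converted within the limits \eqref{e:room}, by moving the pair away and back. Finally, the fixed blocks can be replaced by any other system of blocks: create first a third system, disjoint from both and with centres outside $Z$. This proves the claim.

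Choose $T'=T+x\ne T$ with $T\cap T'$ largest. By averaging, $|T\cap T'|\ge n/10$ and $n-|T\cup T'|\ge\eta^2n/2$. The set $Z'=Z\cup(Z+x)$ has at most $0.06n$ elements. Take $p,p'\in(T\cap T')\sm Z'$ with $\|p-p'\|\ge\eta n$. Split the rest of $T\cup T'$ into sets $I$, $J$ with $J\cap Z'=\emptyset$, $|I|\le l-33$, $|J|\le k-33$ and enough blocks. Converting one index if necessary, we make $(I,J)$ unbalanced. By the claim and its translate, the quadruples induced on $T$ and $T'$ are $2$-walls. Since $d(I,J)\ge2$, Lemma~\ref{l:cross} gives a smaller admissible $2$-wall, a contradiction.
\end{proof}

\begin{prop}\label{p:two}
If there is an admissible $2$-wall with support of size at most $(1-\eta)n$, then $\C$ is equivalent to some $\mathcal H_{k,\sigma}(\delta)$.
\end{prop}
\begin{proof}
Start from the wall given by Lemma~\ref{l:long}. Choose blocks with centres $s_1,s_2$ near the midpoints of the two arcs from $p$ to $p'$, so that $\|s_1-s_2\|\ge0.45n$. Call the intervals $[s_i-3c,s_i+3c]$ the \emph{cores}, and the two remaining arcs the \emph{sides}. Consider all $2$-walls with support of size at most $n/3$ such that $J$ is contained in the original $J$, $s_1,s_2\notin I$, and $p,p'$ lie on different sides. Take one with smallest support $T$, and subject to this with smallest $J$. It is minimal, and $I\ne\emptyset$ as in the proof of Lemma~\ref{l:long}. Put $T_0=I\cup\{p,p'\}$.

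\textbf{Step 1}: $J\subseteq\{s_1,s_2\}$.\\
Let $s\in J\sm\{s_1,s_2\}$, say on the side of $p$, and let $t\in I$. By the choice of the wall, $(s,t)$ is not regular and $(I-t,J-s;s,p')$ is not a wall. So $(I-t,J-s;p,s)$ and $(I-t,J-s;t,p')$ are $2$-walls. The second shows that no $t\in I$ is on the side of $p$. The first, with \eqref{e:drop}, shows that $(\emptyset,J-s;p,s)$ is a $2$-wall. So $p$ and $s$ lie in a set $T_1\subseteq J\cup\{p\}$ with $\ep^*(T_1)\le0$, to which Lemma~\ref{l:add}$(ii)$ applies by (A3). As $J$ avoids $Z$, either $\|s-p\|\le300$ or $s-p\in\Gamma_{60}$. The same holds on the side of $p'$, so $|J|\le2(601+481)+2\le2200$.

By Lemmas~\ref{l:moves}$(i)$ and~\ref{l:add}$(i)$, $p$ is now within $c+1$ of another element of $T_0$, hence of a core. But $p$ is also within $c$ of another element of $T_1$. This element is in $J$ and is not a centre, so it is outside both blocks. Thus $p$ is at distance more than $2c$ from the cores, a contradiction.

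\textbf{Step 2}: $J$ consists of one centre.\\
The set $T_0$ lies in an interval $\Theta$ with at most $|T_0|+c$ elements. This interval contains a core, say that of $s=s_1$, and $s_2$ is at distance more than $n/10$ from it. Suppose $s_2\in J$. In both cases of Lemma~\ref{l:moves}$(iii)$, passing to a minimal wall gives a subset of $T_0\cup\{s_2\}$ with $\ep\le1$ that contains $s_2$ and meets $T_0$. This contradicts Lemma~\ref{l:add}$(i)$.

Call a set of at least two indices \emph{tight} if $\ep$ vanishes on it. If $\Theta$ contains a tight set of diameter more than $c$, then it is an almost interval, and \eqref{e:model} holds. In that case:
\begin{equation}\label{e:hole}
C_z\subseteq C_{\{x,x+1,y,y+1\}}\quad\text{whenever }x\le z\le y<x+k.
\end{equation}
As $\ep\ge0$, no tight subset of $\Theta$ can then contain $s\pm1,s\pm2$ and omit $s$. If $J$ were empty, $T_0$ would be such a set. So $J=\{s\}$, and $\ep(T_0)=1$.

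\textbf{Step 3}: every $t\in I$ lies, together with $p$ or $p'$, in a tight subset of $T_0$.\\
If $(s,t)$ is not regular, this follows from Lemma~\ref{l:moves}. If some $(s,t)$ is regular, then $C_s\subseteq C_{T_0}$, so $T$ is tight and \eqref{e:model} holds. By submodularity the parts of $T$ to the left and to the right of $s$ are then tight.

Taking $t$ close to $s$, we see that \eqref{e:model} holds in any case. Since $\ep(T_0)=1$, at most one index $z\notin T_0$ has $C_z\subseteq C_{T_0}$. So \eqref{e:hole} gives $s\pm1,s\pm2\in T_0$. Say $p$ is to the left of $s$ in $\Theta$. By the end of Step 2, the tight set containing $s-2$ contains $p$, and the one containing $s+2$ contains $p'$.

\textbf{Step 4}: conclusion.\\
Let $\lambda\in C_s^\perp$ be generic. By minimality of the wall, $\sum_{i\in T_0}(C_i\cap\ker\lambda)$ has dimension $k-1+|T_0|$, that is, codimension two in $C_{T_0}$. So there is a linear form on $C_{T_0}$ whose restriction to each $C_i$ is $\theta_i\lambda$, with the $\theta_i$ not all equal. They are equal on every tight $T_1\subseteq T_0$. Otherwise $\sum_{i\in T_1}(C_i\cap\ker\lambda)$ would have dimension at most $k+|T_1|-2$, giving a $1$-wall excluded by Proposition~\ref{p:one}. By Step 3,
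\[
\theta_{s-2}=\theta_{s-1}=\theta_p\ne\theta_{p'}=\theta_{s+1}=\theta_{s+2}.
\]
Therefore $\lambda$ vanishes on
\[
C_{[s-2,s-1]}\cap C_{[s+1,s+2]}=R\oplus\la e_{s+1},\dots,e_{s+k-1-\rho}\ra.
\]
As $\lambda$ is generic, this space lies in $C_s$. The MRD property gives $R=0$. So
\[
\la e_1,\dots,e_{k-1}\ra\subset\C\subset\la e_0,\dots,e_k\ra.
\]
The conjugates of $e_0$ span $V$, so $e_0$ is an invertible $q$-polynomial. Composing with its inverse gives the assertion.
\end{proof}

\section{Transversals in small minors}\label{s:small}

A \emph{frame} is a partition $O=(I,J,F)$ of $\Zn$ with $|I|=l-2$, $|J|=k-2$ and $|F|=4$. We only consider frames with $|J\cap A'|\le k-32$ for every window $A'$. So by Proposition~\ref{p:one} all distances in this section are at least $2$. We write $O[a,b,\dots]$ for the minor obtained by contracting $I$ and restricting at $J$, with the operations at $a,b,\dots$ left out. We use projective language, and every statement has a dual with $I$ and $J$ interchanged.

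A \emph{solution} of $O$ is an $l$-subspace $W$ that contains the generic $v_i$ ($i\in I$), is annihilated by the generic $\lambda_j$ ($j\in J$), and meets $C_i$ for $i\in F$. Thus $W$ meets every $C_i$. Solutions are the transversals of four skew lines in $\mathbb P^3$. By \eqref{e:tame} they are finitely many, so there are two, counted with multiplicity. The \emph{locus} of $W$ is the variety over $K$ with generic point $W$.

For $i\in F$ let $v_i$ span $W\cap C_i$ and let $\lambda_i$ span $W^\perp\cap C_i^\perp$. An index $b$ is \emph{thick} for $W$ if $\dim(W\cap C_b)\ge2$. An index $b\in I$ is a \emph{coloop} if $v_b$ is not in the span of the other $v_i$, $i\in I\cup F$. Coloops in $J$ are defined dually. Thick indices and coloops are called \emph{exceptional}.

Applying \eqref{e:tame} to a generic $W$ through a common transversal line, we obtain:
\begin{itemize}
\item[$(*)$] the subspaces of a configuration of type $(2,3)$ have no common transversal line, and those of a configuration of type $(3,3)$ or $(3,4)$ have only finitely many.
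\end{itemize}

A minor of type $(2,3)$ consists of five skew lines in $\mathbb P^4$. Any three of them span the space, so they have a unique transversal. A \emph{cut} is a partition $ij|abe$ of the five indices such that the transversal of $C_a,C_b,C_e$ lies in $C_i+C_j$. Its \emph{key} is the $k$-set formed by $i$, $j$ and the restricted indices. Cuts in type $(3,2)$ are defined dually, and their key is formed by the three indices of the transversal and the restricted indices.

Let $t\in I$. A solution $W$ for which $t$ is not thick is a generic point of a curve of planes meeting the five lines of $O[t]$. We say that $f$ \emph{moves} if $W\cap C_f$ is not constant along this curve. If $f\in F$ moves, then $W$ is also a solution of the frame obtained by exchanging $t$ and $f$.

\begin{lem}\label{l:five}
Suppose that $O[t]$ has no cut.
\begin{enumerate}[$(i)$]
\item If $t$ is not exceptional for $W$, then at least three indices $f\in F$ move, and they are not exceptional after the exchange.
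\item If $t$ is not exceptional for two solutions with distinct loci, then at least three indices of $F$ move for both. If moreover the two curves have the same degree, then some $f\in F$ is a coloop for a solution of the frame obtained by exchanging $t$ and $f$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{e:tame}, the planes meeting the five lines form a one-dimensional cycle of degree five. Take a component on which some index $f$ does not move, and project from the fixed point of $C_f$. We get four lines in $\mathbb P^3$, no three coplanar, with infinitely many transversals. If they are skew, they lie in a regulus. The component is then a conic, mapped isomorphically to each of the other four lines.

Otherwise the images of $C_i$ and $C_j$, say, meet in a point and span a plane. Let $a,b$ be the remaining indices. If the transversals lie in that plane, the images of $C_a$ and $C_b$ meet it in the same point, and $ij|fab$ is a cut. So the transversals pass through that point, and our planes contain the transversal $m$ of $C_f,C_i,C_j$. If $m$ meets neither $C_a$ nor $C_b$, then $ab|fij$ is a cut. So $m$ meets four of the five lines. The component is then a line on which only the fifth index moves, and that index is a coloop. Conversely, a coloop gives a component of this kind. This proves $(i)$. It also shows that every component of degree one is of this kind, since at most two indices can move in a pencil of planes.

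In $(ii)$ both curves have multiplicity one. If they have the same degree, they are conics, and the residual line gives the coloop. Suppose that $e$ is fixed on one curve and $f\ne e$ on the other. Again both are conics. They account for all solutions through generic points of the three other lines. So the index moving on the residual line is $f$, say, and a line $m$ meets all the lines except $C_f$. Through a generic point of $C_e$ the three curves give just one simple solution. So the other solution is a plane containing $C_e$. This plane must be $m+C_e$, and it meets $C_f$. Hence $m\subseteq C_e+C_f$, which is a cut.
\end{proof}

\begin{lem}\label{l:cut}
\begin{enumerate}[$(i)$]
\item Consider a minor of type $(3,3)$ whose planes are pairwise disjoint. If one further operation produces a cut with key $B$, then so does every restriction at an index in $B$ and every contraction of an index outside $B$.
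\item A minor of type $(2,3)$ cannot have three cuts with pairs $ij_1$, $ij_2$, $ij_3$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Let $i,j,t$ be the indices in $B$ and $a,b,e$ the others. The relations $\lambda_i+\lambda_j+\lambda_t=0$ form a projective plane, and so do the relations $v_a+v_b+v_e=0$. Each term of a relation determines the relation. A cut after restricting at $i$, $j$ or $t$ means that the $\lambda$'s of a generic relation of the first kind annihilate the $v$'s of some relation of the second kind. This defines a rational map between the two planes, with linear fibres. We must show that it is dominant; the converse is dual. It is not constant. If its image is a curve, then infinitely many transversals of $C_a,C_b,C_e$ are annihilated by two-dimensional subspaces of $C_i^\perp$, $C_j^\perp$ and $C_t^\perp$. They meet all six planes, contrary to $(*)$.

$(ii)$ Let $m_1,m_2,m_3$ be the three transversals, and let $v\in C_i$ be generic. Each plane $m_r+\la v\ra$ meets all five lines, so two of these planes coincide. The two transversals then share two points and are equal. Their plane is $(C_i+C_{j_r})\cap(C_i+C_{j_{r'}})$, which contains $C_i$. So this transversal meets all five lines, contrary to $(*)$.
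\end{proof}

In the next two proofs we use the fact that a linear space of singular $2\times2$ matrices has a common left or right kernel.

\begin{lem}\label{l:coloop}
Let $b\in I$ be a coloop and let $t\in J$. Suppose that at most one pair of planes of $O[b,t]$ meets. Then the line $m=\la v_i\colon i\in F\ra$ of $O[b,t]$ belongs to an infinite family of lines meeting all $C_i$ with $i\in F\cup\{t\}$. This family depends only on the planes $C_i$, $i\in F$.
\end{lem}
\begin{proof}
Write three disjoint planes indexed by $F$ as $y_i\otimes\KK^3\subset\KK^2\otimes\KK^3$. The fourth is the graph of an endomorphism of $\KK^3$, and $m=\KK^2\otimes z$ with $z$ in an eigenspace $H$. The line $m$ is annihilated by the generic $\lambda_t$. If $\dim H=1$, then $m\subset C_t$, which is impossible. If $\dim H=3$, one contraction and one restriction inside $F$ give distance one, which is also impossible. So $\dim H=2$, and every element of $C_t^\perp$ is singular on $\KK^2\otimes H$. Since $C_t$ contains no line $\KK^2\otimes z$, it contains some $y\otimes H$. The family consists of the lines $\KK^2\otimes z$ with $z\in H$.
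\end{proof}

\begin{lem}\label{l:twoexc}
Let $b,b'\in I$ be distinct.
\begin{enumerate}[$(i)$]
\item Let $t\in J$. Suppose that in $O[b,b',t]$ each of $C_b$, $C_{b'}$ is disjoint from the other six planes, and that $C_b+C_{b'}$ contains no third one. Then $b$ and $b'$ are not both thick for the same solution.
\item If $b$ and $b'$ are coloops for a solution, then every other $a\in I$ such that $O[a]$ has no cut is exceptional for it.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Let $\pi,\pi'$ be the projections of $U=C_b\oplus C_{b'}$, and let $\Lambda_i$ be the line $C_i\cap U$, for $i\in F\cup\{t\}$. If both indices are thick, then $W=\ker(\lambda_t\pi)\cap\ker(\lambda_t\pi')$. So $\lambda\pi$ and $\lambda\pi'$ are dependent on $\Lambda_i$ for all $\lambda\in C_t^\perp$ and $i\in F$. A common kernel in $\Lambda_i$ would make $C_t$ meet $C_b$ or $C_{b'}$. Hence $(\alpha_i\pi+\beta_i\pi')\Lambda_i=\Lambda_t$ for some $\alpha_i,\beta_i\ne0$. The lines $\la\pi u,\pi'u\ra$, $u\in\Lambda_t$, then meet all seven planes, contrary to $(*)$.

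$(ii)$ Work in $O[a,b,b']$ and suppose that $a$ is not a coloop. The four $v_i$, $i\in F$, span a plane containing the generic $v_a$, so $C_a\subseteq C_F$. Any five of the lines span the whole space, so $\dim C_F=7$. Thus there is a unique relation among the four lines of $F$, and it is the relation among the $v_i$. If it has four nonzero terms, the plane does not depend on $v_a$. It then contains $C_a$, and $a$ is thick. Otherwise three of the $v_i$ lie on a fixed transversal $m$, and $C_a\subseteq m+C_f$ for the fourth index $f$. Then $m\subseteq C_a+C_f$, which gives a cut in $O[a]$.
\end{proof}

\section{The classification}\label{s:class}

A \emph{system} consists of disjoint sets $J_*,S,\Omega\subset\Zn$. The indices in $S$ are called \emph{special}, those in $\Omega$ \emph{auxiliary}. The frames and minors of the system are those in which $J_*$ is restricted and all indices outside $J_*\cup S\cup\Omega$ are contracted. We require that in these frames both $I$ and $J$ contain at least $2|S|+100$ elements of $S\cup\Omega$. A frame is \emph{allowed} if $F$ contains at most three special indices. The system is \emph{good} if:
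\begin{itemize}
\item[(G1)] in every minor of type $(3,3)$, two planes are disjoint whenever one of the other four indices is auxiliary;
\item[(G2)] no minor of type $(2,3)$ or $(3,2)$ with at most three special indices has a cut;
\item[(G3)] no auxiliary index is a coloop for a solution of an allowed frame.
\end{itemize}

\begin{prop}\label{p:count}
There is an absolute constant $M$ such that the solutions of the allowed frames of a good system have at most $M$ distinct loci.
\end{prop}
\begin{proof}
Each allowed frame has a set of one or two loci. It suffices to bound the number of such sets $\mathcal P$ that are maximal under inclusion. For each of them fix a frame and a solution for each locus.

By Lemma~\ref{l:twoexc} and (G1)--(G3), a solution has at most one thick index and one coloop in $I\cap(S\cup\Omega)$, and likewise in $J\cap(S\cup\Omega)$. So at most eight indices of $S\cup\Omega$ are exceptional for the chosen solutions. Call them \emph{frozen}. Lemma~\ref{l:five} and its dual give the following rule.
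\begin{itemize}
\item[(E)] If $t\in(S\cup\Omega)\sm F$ is not frozen and $F\cup\{t\}$ has at most three special indices, then $t$ can be exchanged with every element of $F$ but at most one, keeping the solutions.
\end{itemize}
The new frame has the same set $\mathcal P$, by maximality. It also has the same frozen indices. This is clear for thick indices, and for coloops on the same side as $t$. If, say, $t\in J$ and $b\in I$ is a coloop, then $v_t\in m$ by Lemma~\ref{l:coloop}, so $b$ remains a coloop. The converse follows by reversing the exchange. So (E) can be iterated, and distinct sets $\mathcal P$ never reach the same frame.

Suppose there are very many sets $\mathcal P$. By the sunflower lemma \cite{ER}, six of them have frozen sets that are disjoint outside a common kernel, each index of which is on the same side ($I$ or $J$) for all six. Let $U$ be the union of $S$ and these frozen sets. Assign to each index of $U$ a target side, which for a frozen index is the side where it is frozen.

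Each of the six reaches a frame in which all indices of $U$ are on their target sides, except for at most two that lie in $F$. Indeed, first make $|F\cap U|\le2$. Then exchange a misplaced index of $U\sm F$ with an element of $F\sm U$. If now $|F\cap U|=3$, two of these three have the same target, and one of them can be exchanged with an index outside $U$ on that side. Repeat until no index is misplaced.

The indices left in $F$ by one set $\mathcal P$ are frozen for at most two of the others. Since $12<\binom62$, there are two sets $\mathcal P$ neither of which leaves in $F$ an index frozen for the other. Fix all indices of $U$ that are on their target sides for both. Among the remaining indices none is frozen for either set, and at most four are special.

Suppose that some remaining index is in $I$. Given two remaining indices $e$ and $f$, each set reaches a frame with $e\in I$ or $f\in I$: if neither is there already, bring both into $F$, then exchange one with an index of $I$. So among any three remaining indices there is one that both sets can place in $I$. Fix it there. If four special indices remain, we do this first with three special ones. Rule (E) applies if we begin by leaving at most one special index in $F$ and use auxiliary indices as exchange partners. Afterwards the condition on special indices is automatic. Continue until no remaining index is in $I$, and then proceed dually with $J$. The two sets arrive at the same frame, a contradiction.
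\end{proof}

We now construct good systems in which a set $J_0$ and several of its translates appear together. Put $N=1000M$.

\begin{prop}\label{p:good}
Let $\gamma>0$, let $k$ be large in terms of $\gamma$, and suppose that $\C$ is not equivalent to any generalized Gabidulin or twisted Gabidulin code. Then there are $g\ne0$ and $J_0,\Omega_0\subset\Zn$, with $|J_0|=k-2-N$, having the following property. Let
\[
J_*=\bigcap_{j=0}^M(J_0+jg),\qquad S=\bigcup_{j=0}^M(J_0+jg)\sm J_*,
\]
and let $\Omega$ consist of $(M+1)(N+4)$ independent random indices, each uniform on one of the sets $\Omega_0+jg$, $0\le j\le M$. Then, with probability at least $1-\gamma$, these indices are distinct and $(J_*,S,\Omega)$ is a good system.
\end{prop}
\begin{proof}
Let $\beta=10^{-4}/(6c)$ and let $\eta$ be small. Let $Y$ consist of $1,\dots,\lfloor\beta k\rfloor$ together with the first positive integers at distance more than $n/1000$ from all multiples of $n/100$, as many as are needed to have $|Y|=k-2-N$. Then $Y\subset[0,0.9n]$ is a union of at most $100$ intervals. For an integer $u$ with $\beta\le u/n-1/100\le2\beta$, put $g=u^{-1}\in\Zn$ and
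\[
J_0=gY,\qquad\Omega_0=g\,[0.912n,0.918n],\qquad Z=g\,[0.95n,0.97n].
\]
Then $|S|\le200M$. Since $gy+1=g(y+u)$, the set $Z$ is as required in Section~\ref{s:twisted}. For the same reason, if $M<y\le\beta k$ then $gy\in J_*$, while no other index within $6c$ of it lies in a set $J_0+jg$ or $\Omega_0+jg$. So $gy$ is the centre of a block.

Choose $u$ such that:
\begin{enumerate}[(a)]
\item distinct special indices are at distance at least $\eta n$;
\item $\|ig\|\ge\eta^2n$ for $1\le i\le20/\eta$;
\item $g\notin\Gamma_{C}$, for a suitably large absolute constant $C$.
\end{enumerate}
The differences in (a) are fixed nonzero multiples of $g$, so the three conditions exclude only $O(\eta n)$ values of $u$. By (b) and Dirichlet's theorem, some $i\le20/\eta$ has $\eta^2n\le\|ig\|\le\eta n/20$. Hence the above blocks give (A2) for large $k$. By (c) no window is close to $J_0$, because $|(J_0+g)\sm J_0|\le100$. This gives (A3), and the standing assumption of Section~\ref{s:small}.

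Call an event \emph{rare} if its probability tends to $0$ with $\eta$, for $k$ large in terms of $\eta$. Only boundedly many events will occur, so it suffices to show that each possible failure is rare. The arguments allow boundedly many extra auxiliary indices. It is rare that an auxiliary index is within $\eta n$ of another index of $S\cup\Omega$.

\emph{Condition} (G1). Fix the restricted set $J$ and five of the six indices, including $p$ and $p'$, and let the sixth be the auxiliary index $\omega$. Let $I$ be the set of all $l-2$ other indices. Then $d(I,J;p,p')=2$. Let $I'$ be the set of $t\in I$ with $d(I-t,J;p,p')=2$. If it is nonempty, $(I\sm I',J;p,p')$ is an admissible $2$-wall by \eqref{e:drop}. So $|I'|\le\eta n$ by Proposition~\ref{p:two}, and $\omega\in I'$ is rare.

For the other conditions we replace one auxiliary index $\omega$ by $m$ independent copies $\omega_1,\dots,\omega_m$. If an event has probability $\pi$, then by Jensen's inequality it holds for all the copies at once with probability at least $\pi^m$. In the event for one copy, the other copies are contracted.

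\emph{Condition} (G2). The key of a cut contains auxiliary indices $\omega$ and $i$. Take three copies of $\omega$ and assume (G1) for the enlarged system. By Lemma~\ref{l:cut}$(i)$, applied repeatedly with an auxiliary sixth index, all three cuts can be carried to one minor of type $(2,3)$. There their pairs are $i\omega_1$, $i\omega_2$, $i\omega_3$. This contradicts Lemma~\ref{l:cut}$(ii)$, so the cut is rare.

\emph{Condition} (G3). Assume (G1) and (G2) for the enlarged systems. First let $\omega\in J$ be a coloop, and take two copies. The dual of Lemma~\ref{l:coloop} applies twice to the minor on $F\cup\{\omega_1,\omega_2\}$. It gives infinitely many transversals of all six dual planes, contrary to $(*)$.

Next suppose that a solution has two coloops in $I\cap(S\cup\Omega)$, and take four copies of an auxiliary $\omega\in J$. By Lemma~\ref{l:twoexc}, in the event for $\omega_i$ all other copies but at most one are coloops. So there are two copies each of which is a coloop in the event for the other. Lemma~\ref{l:coloop} again contradicts $(*)$. Hence two such coloops are rare.

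Finally let $\omega\in I$ be a coloop, and take three copies. The frame does not depend on the copy, so two copies are coloops for the same solution. We have just seen that this is rare.
\end{proof}

We can now put the previous results together.

\begin{thm}\label{t:main}
There is an absolute constant $k_0$ with the following property. Let $n$ be a prime, $k_0\le k\le n-k_0$, and let $q$ be sufficiently large in terms of $n$. Then every linear MRD code of dimension $k$ in $\mathcal L_{n,q}$ is equivalent to
\[
\la X+\delta X^{\sigma^k},X^\sigma,\dots,X^{\sigma^{k-1}}\ra_{\Fqn}
\]
for some generator $\sigma$ of $\Gal(\Fqn/\Fq)$ and some $\delta\in\Fqn$.
\end{thm}
\begin{proof}
Suppose not, and apply Proposition~\ref{p:good} with $\gamma=\frac12(M+1)^{-2M-2}$. For $0\le j\le M$, define a random locus of type $j$ as follows. Draw $N+4$ indices from $\Omega_0+jg$, add $N$ of them to $J_0+jg$ to form $J$, and let the other four form $F$. Then choose a locus of this frame uniformly at random. If the indices are not distinct, the outcome is undefined.

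By Propositions~\ref{p:count} and~\ref{p:good}, among $M+1$ independent random loci of any types, two coincide with probability at least $1-\gamma$. Taking all types equal to $0$, we find a variety $Y$ that occurs in type $0$ with probability at least $(M+1)^{-2}$.

Let $\Fr$ be the $q$-Frobenius of $K$, and let $\phi$ be a power of it that maps $C_i$ to $C_{i+g}$. Then $\phi^j(Y)$ occurs in type $j$ with the same probability. So independent loci of types $0,\dots,M$ equal $Y,\phi(Y),\dots,\phi^M(Y)$ with probability greater than $\gamma$, and two of these varieties coincide. Thus $Y$ is fixed by a power of $\Fr$ whose exponent is prime to $n$.

It is also fixed by $\Fr^n$. Indeed, $Y$ is a locus of a frame $O$ of a good system with $F\subseteq\Omega$. Extend $\Fr^n$ to an automorphism of $\KK$ fixing the generic data of $O$. If it moved $Y$, it would interchange two solutions with distinct loci. Choose an auxiliary $t\in I$ that is exceptional for neither. The two curves in $O[t]$ are conjugate, so they have the same degree. Then Lemma~\ref{l:five}$(ii)$ contradicts (G3).

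Hence $Y$ is absolutely irreducible and defined over $\Fq$. Let $W$ be the corresponding solution and $m_i=\dim(W\cap C_i)\ge1$. The generic data of a frame have transcendence degree $kl-n$ over $K$, and at most $\sum(m_i-1)$ over $K(W)$. So $\dim Y\ge kl-\sum m_i$. By \eqref{e:tame}, $Y$ is a component of the variety defined by the conditions $\dim(W\cap C_i)\ge m_i$. Its degree is therefore bounded in terms of $n$. By the Lang--Weil estimate $Y$ has an $\Fq$-point. This is an $l$-subspace defined over $\Fq$ that meets $C_0$, contrary to the MRD property.
\end{proof}

\begin{cor}
Under the assumptions of Theorem~\ref{t:main}, every $n$-dimensional $(k-1)$-scattered $\Fq$-subspace of $\mathbb F_{q^n}^k$ is $\GL(k,q^n)$-equivalent to some
\[
\{(x+\delta x^{\sigma^k},x^\sigma,\dots,x^{\sigma^{k-1}})\colon x\in\Fqn\},
\]
and there are at most $(n-1)q$ inequivalent linear MRD codes of dimension $k$ in $\mathcal L_{n,q}$.
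\end{cor}
\begin{proof}
The first assertion restates the theorem. Composing with $aX$ replaces $\delta$ by $\delta a^{\sigma^k}/a$, and $\sigma^k$ generates the Galois group. So the class of $\mathcal H_{k,\sigma}(\delta)$ depends only on $\sigma$ and $\N_{q^n/q}(\delta)$.
\end{proof}

\end{document}
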